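\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Clamped plates in convex sets]{A sharp geometric lower bound\\ for the clamped plate eigenvalue problem\\ in convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that slabs minimize the bottom of the spectrum of the Dirichlet-biLaplacian among open convex sets of given inradius, in every dimension. This is the counterpart for clamped plates of the Hersch-Protter inequality. We also prove the counterpart of Makai's inequality: under a unit load, the mean deflection of a convex clamped plate with inradius $r$ is less than $r^4/45$, and this constant is optimal. Both results come from a calibration argument on polytopes, which uses the singular set of the distance function down to codimension two.
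\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\setcounter{tocdepth}{1}
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Scope of the paper}
Let $N\ge 2$ and let $\Omega\subseteq\mathbb{R}^N$ be a nonempty open set. The square of the fundamental frequency of a clamped plate of shape $\Omega$ is modeled by
\[
\Lambda(\Omega):=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\displaystyle\int_\Omega|\Delta u|^2\,dx}{\displaystyle\int_\Omega |u|^2\,dx}.
\]
We compare this number with the \emph{inradius}
\[
r_\Omega:=\sup_{x\in\Omega}d_\Omega(x),\qquad\text{where}\quad d_\Omega(x):=\mathrm{dist}(x,\partial\Omega).
\]
By monotonicity and scaling, $r_\Omega^4\,\Lambda(\Omega)$ is largest when $\Omega$ is a ball. In the opposite direction, Bianchi, Bozzola and Brasco \cite{BBB} recently proved that
\begin{equation}\label{base}
\Lambda(\Omega)\ge \frac{C}{r_\Omega^4}
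\end{equation}
for every open set in dimensions $2$ and $3$, with a constant $C>0$ which is not explicit. For $N\ge4$ points have zero capacity, and \eqref{base} requires some assumption on $\Omega$.

In this paper we determine the best constant in \eqref{base} for \emph{convex} sets, in every dimension.

\subsection{One step back}
For membranes the corresponding problem was solved long ago. Let $\lambda(\Omega)$ be the bottom of the spectrum of the Dirichlet-Laplacian, and let $T(\Omega)$ be the torsional rigidity. Two classical sharp estimates hold for convex sets:
\begin{itemize}
\item the \emph{Hersch-Protter inequality}
\[
\lambda(\Omega)\ge\Big(\frac{\pi}{2\,r_\Omega}\Big)^2,
\]
see \cite{He,Pr}, and also \cite{Bra,Ka};
\item \emph{Makai's inequality} for bounded sets
\[
T(\Omega)\le\frac{r_\Omega^2}{3}\,|\Omega|,
\]
see \cite{Ma} for the plane and \cite{BM} for a general version.
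\end{itemize}
In both cases the optimal constant is the one of a slab, i.e. of the region between two parallel hyperplanes. This is not a matter of inclusion. An equilateral triangle has minimal width $3\,r_\Omega$, and for a regular simplex the ratio between minimal width and inradius grows like $\sqrt N$.

For plates, to our knowledge, only non-sharp estimates were available. Owen's inequality \cite{Ow}
\[
\int_\Omega|\Delta u|^2\,dx\ge\frac9{16}\int_\Omega\frac{|u|^2}{d_\Omega^4}\,dx
\]
gives \eqref{base} for convex sets with $C=9/16$; see \cite{BT,Na} for versions with remainder terms. The elementary bound $\Lambda\ge\lambda^2$ and the Hersch-Protter inequality give $C=(\pi/2)^4\simeq6.09$. The recent proofs of Rayleigh's conjecture for $N\in\{4,5\}$ in \cite{DSZ,Su} improve $\Lambda\ge\lambda^2$ by the factor attained on balls, which is about $2.09$ and $1.88$, respectively. On a slab the ratio $\Lambda/\lambda^2$ is about $5.14$. Thus a comparison with the membrane of this type cannot produce the constant of the slab.

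\subsection{Main results}
We denote by $\kappa$ the smallest positive solution of
\begin{equation}\label{kappa}
\cos\kappa\,\sinh\kappa+\sin\kappa\,\cosh\kappa=0 .
\end{equation}
Numerically, $\kappa\simeq 2.365$ and $\kappa^4\simeq31.285$. The latter is the first eigenvalue of the clamped beam $(-1,1)$.

\begin{theorem}\label{thm:HP}
Let $N\ge2$. For every open convex set $\Omega\subseteq\mathbb{R}^N$ with $r_\Omega<+\infty$, we have
\begin{equation}\label{HP}
\Lambda(\Omega)\ge\left(\frac{\kappa}{r_\Omega}\right)^4 .
\end{equation}
Equality holds for slabs. For bounded sets the inequality is strict, but its constant cannot be improved.
\end{theorem}

Our second result concerns the static problem. For a bounded open set we define
\[
\mathcal T(\Omega):=\sup_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{\displaystyle\Big(\int_\Omega|u|\,dx\Big)^2}{\displaystyle\int_\Omega|\Delta u|^2\,dx}.
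\]
If $w\in W^{2,2}_0(\Omega)$ solves $\Delta^2w=f$ with $|f|\le1$, then testing the equation with $w$ gives $\int_\Omega|w|\,dx\le\mathcal T(\Omega)$. Hence $\mathcal T(\Omega)/|\Omega|$ bounds the mean deflection of the plate under any such load. Sharp bounds in terms of the volume are studied in \cite{ABLL}.

\begin{theorem}\label{thm:Makai}
Let $N\ge2$. For every open convex set $\Omega\subseteq\mathbb{R}^N$ with $r_\Omega<+\infty$, we have
\begin{equation}\label{hardy}
\int_\Omega|\Delta u|^2\,dx\ge24\int_\Omega\frac{|u|^2}{d_\Omega^2\,(2\,r_\Omega-d_\Omega)^2}\,dx,\qquad\text{for every}\ u\in C^\infty_0(\Omega).
\end{equation}
If $\Omega$ is bounded, then
\begin{equation}\label{makai}
\mathcal T(\Omega)<\frac{r_\Omega^4}{45}\,|\Omega| .
\end{equation}
The constants $24$ and $1/45$ are optimal in every dimension.
\end{theorem}

\begin{remark}
The paper \cite{BBB} also treats the powers $(-\Delta)^s$ with $1<s<2$. We do not know whether slabs are optimal among convex sets for these operators, or for $s>2$. Our argument is specific to the biLaplacian.
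\end{remark}

\subsection{Some comments on the proofs}
The usual proofs for the Laplacian either apply a maximum principle to a function of $d_\Omega$, or follow Makai \cite{Ma} and cut a polytope into \emph{cells}, each made of the points closest to one facet. In the second approach one applies a one-dimensional inequality on each segment normal to the facet. No condition is needed at the inner endpoint, which lies on a \emph{ridge} between two cells.

For plates there is no maximum principle. The cell decomposition alone gives the eigenvalue of a beam with a free end, about $12.36$ instead of $31.285$. The difference comes from the slope at the inner endpoint. On the middle plane of a slab, the derivatives of $u$ along the two inner normals $\nu_i,\nu_j$ are opposite, and their contributions cancel. On a general ridge we are left with a term of the form
\[
u\,\langle\nabla u,\nu_i+\nu_j\rangle ,
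\]
which has no sign.

The vector $\nu_i+\nu_j$ is tangent to the ridge, and we use this in two ways. First, the mixed second derivatives of $u$, which the one-dimensional argument does not use, control the full gradient of $u$ on the ridge. Second, we integrate by parts \emph{along the ridges}. This produces terms on the sets of codimension two where three cells meet. Their total coefficient is twice the area of the triangle spanned by the three normals, so it is positive. Together, these two facts reduce the problem to a system of ordinary differential inequalities which does not depend on the dimension or on the polytope. We then solve this system explicitly.

Some of the ingredients are classical. Auxiliary vector fields already appear in \cite{He}, and the use of matrix Riccati equations for one-dimensional quadratic functionals is standard, see \cite{Co}. Different, nonlinear, divergence identities for plates are used in \cite{Su}. Our integration by parts on the ridges is a polyhedral form of the divergence structure of the second symmetric function of a Hessian, see \cite{Re}.

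\subsection{Plan of the paper}
Section \ref{sec:2} contains the notation and the reduction to polyhedra. In Section \ref{sec:3} we prove the two integration by parts formulas. Section \ref{sec:4} gives a general criterion for weighted inequalities, and Section \ref{sec:5} verifies it for the two weights we need. The inequalities are proved in Section \ref{sec:6} and their optimality in Section \ref{sec:7}. An appendix collects three elementary estimates.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
We write $\langle x,y\rangle$ for the scalar product, $\partial_\xi u=\langle\nabla u,\xi\rangle$ for the derivative along a vector $\xi$, and $\mathcal H^m$ for the $m$-dimensional Hausdorff measure. Matrices carry the Frobenius norm. Functions in $C^\infty_0(\Omega)$ are real valued and are extended by zero. Two integrations by parts give
\begin{equation}\label{hess}
\int_{\mathbb{R}^N}|\Delta u|^2\,dx=\int_{\mathbb{R}^N}|D^2u|^2\,dx,\qquad\text{for every}\ u\in C^\infty_0(\mathbb{R}^N).
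\end{equation}

\subsection{Cells, ridges and junctions}
Consider finitely many affine functions
\[
\ell_i(x)=\langle x,\nu_i\rangle+\alpha_i,\qquad i=1,\dots,M,
\]
where $\nu_1,\dots,\nu_M$ are distinct unit vectors, and set
\[
d:=\min_{i}\ell_i .
\]
Three distinct unit vectors are never collinear. Thus, for distinct indices, $\{\ell_i=\ell_j\}$ is a hyperplane and $\{\ell_i=\ell_j=\ell_k\}$ is an affine subspace of dimension $N-2$.

\begin{definition}
The family $\{\ell_i\}$ is \emph{generic} if, for any four distinct indices, the set $\{\ell_i=\ell_j=\ell_k=\ell_m\}$ is empty or has dimension at most $N-3$.
\end{definition}

For a set of indices $J$ we put
\[
F_J:=\Big\{x\in\mathbb{R}^N\,:\,\ell_j(x)=d(x)\ \text{for}\ j\in J,\quad \ell_j(x)>d(x)\ \text{for}\ j\notin J\Big\}.
\]
We call $F_i$ a \emph{cell}, $F_{ij}$ a \emph{ridge} and $F_{ijk}$ a \emph{junction}. When nonempty, these are relatively open convex polyhedra of dimension $N$, $N-1$ and $N-2$.

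The cells cover $\mathbb{R}^N$ up to a null set. The boundary of $F_i$ is $\bigcup_jF_{ij}$, up to an $\mathcal H^{N-1}$-null set. If the family is generic, the relative boundary of $F_{ij}$ is $\bigcup_kF_{ijk}$, up to an $\mathcal H^{N-2}$-null set. Near a point of $F_{ijk}$, the ridge $F_{ij}$ coincides with the half-hyperplane $\{\ell_i=\ell_j<\ell_k\}$.

\subsection{Comparison with polyhedra}
The first lemma will give the inequalities. The second one is only needed for the strict inequality in Theorem \ref{thm:HP}.

\begin{lemma}\label{lm:inner}
Let $\Omega$ be an open convex set with $r_\Omega<+\infty$ and let $E\subseteq\Omega$ be a nonempty compact set. There is a generic family such that $E\subseteq\{d>0\}\subseteq\Omega$. Moreover, $d\le d_\Omega$ on $\{d>0\}$, and thus $d\le r_\Omega$ on $\mathbb{R}^N$.
\end{lemma}

\begin{proof}
Cover $E$ by finitely many open cubes whose closures lie in $\Omega$. Their convex hull is an open polytope which contains $E$ and is contained in $\Omega$. We write it as $\{\min_i\ell_i>0\}$, with one affine function for each facet. Both inclusions persist if we slightly decrease the numbers $\alpha_i$.

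Take four indices. If the corresponding normals are affinely independent, the coincidence set of the four functions has dimension $N-3$. Otherwise there are numbers $\theta_j$, not all zero, with $\sum\theta_j=0$ and $\sum\theta_j\,\nu_j=0$. In this case the coincidence set is empty unless $\sum\theta_j\,\alpha_j=0$. Hence the family is generic whenever $(\alpha_1,\dots,\alpha_M)$ avoids finitely many hyperplanes, and this can be achieved by an arbitrarily small decrease.

Finally, if $d(x)>0$, the open ball of center $x$ and radius $d(x)$ lies in $\{d>0\}\subseteq\Omega$.
\end{proof}

\begin{lemma}\label{lm:outer}
Let $\Omega$ be a bounded open convex set. There is a generic family such that $\Omega\subseteq\{d>0\}$, $d\le r_\Omega$ on $\mathbb{R}^N$, and $F_1\cap\Omega\ne\emptyset$.
\end{lemma}

\begin{proof}
Set $r=r_\Omega$. We may assume that the ball of radius $r$ centered at the origin is contained in $\Omega$. Let $\Sigma$ be the compact set of unit vectors $\nu$ such that $-r\,\nu\in\partial\Omega$. A supporting hyperplane of $\Omega$ at $-r\,\nu$ is tangent to the ball. Therefore $\langle x,\nu\rangle+r>0$ for $x\in\Omega$ and $\nu\in\Sigma$.

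The origin belongs to the convex hull of $\Sigma$. Otherwise there would be a vector $e$ with $\langle e,\nu\rangle>0$ on $\Sigma$. A small translation along $e$ would then move the closed ball inside $\Omega$, contradicting the definition of $r$.

By Carath\'eodory's Theorem, the origin is a convex combination of affinely independent vectors $\nu_1,\dots,\nu_M\in\Sigma$. The functions $\ell_i=\langle x,\nu_i\rangle+r$ form a generic family. A convex combination of them equals $r$, so $d\le r$. Lastly, $-\varepsilon\,\nu_1\in F_1\cap\Omega$ for $0<\varepsilon<r$.
\end{proof}

\section{Two integration by parts formulas}\label{sec:3}

We fix a generic family and set
\[
\mu_{ij}:=\frac{\nu_i+\nu_j}{2}.
\]
Since $|\nu_i|=|\nu_j|=1$, we have
\begin{equation}\label{mu}
\langle\mu_{ij},\nu_i-\nu_j\rangle=0,\qquad\langle\mu_{ij},\nu_i\rangle=|\mu_{ij}|^2\le1 .
\end{equation}
In particular, $\mu_{ij}$ is tangent to $F_{ij}$.

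\begin{lemma}[From cells to ridges]\label{lm:first}
For each $i$, let $g_i$ be a compactly supported Lipschitz function on $\overline{F_i}$. Then
\[
\sum_i\int_{F_i}\partial_{\nu_i}g_i\,dx=\sum_{i<j}|\nu_i-\nu_j|\int_{F_{ij}}\frac{g_i+g_j}{2}\,d\mathcal H^{N-1}.
\]
\end{lemma}

\begin{proof}
The outer unit normal to $F_i$ along $F_{ij}$ is $(\nu_i-\nu_j)/|\nu_i-\nu_j|$. Its scalar product with $\nu_i$ equals $|\nu_i-\nu_j|/2$. We apply the Divergence Theorem to $g_i\,\nu_i$ on $F_i$ and sum over $i$.
\end{proof}

\begin{lemma}[From ridges to junctions]\label{lm:second}
Let $A_{ijk}$ be the area of the triangle with vertices $\nu_i,\nu_j,\nu_k$. For every compactly supported Lipschitz function $g$ on $\mathbb{R}^N$, we have
\[
\sum_{i<j}|\nu_i-\nu_j|\int_{F_{ij}}\partial_{\mu_{ij}}g\,d\mathcal H^{N-1}=2\sum_{i<j<k}A_{ijk}\int_{F_{ijk}}g\,d\mathcal H^{N-2}.
\]
In particular, the left-hand side is nonnegative if $g\ge0$.
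\end{lemma}

\begin{proof}
We apply the Divergence Theorem on each ridge $F_{ij}$ to the tangent field $g\,\mu_{ij}$. A nonempty junction $F_{ijk}$ receives contributions from exactly three ridges, with total coefficient
\begin{equation}\label{coeff}
|\nu_i-\nu_j|\,\langle\mu_{ij},n_{ij}\rangle+|\nu_j-\nu_k|\,\langle\mu_{jk},n_{jk}\rangle+|\nu_k-\nu_i|\,\langle\mu_{ki},n_{ki}\rangle .
\end{equation}
Here $n_{ij}$ is the outer unit conormal to $F_{ij}$ along $F_{ijk}$, and similarly for the other two ridges.

Near the junction we have $F_{ij}=\{\ell_i=\ell_j<\ell_k\}$. Thus $n_{ij}$ is the normalized projection of $\nu_i-\nu_k$ on the orthogonal complement of $\nu_i-\nu_j$. This is the outer unit normal to the side $[\nu_i,\nu_j]$ of the triangle, within the plane of the triangle. The point $\mu_{ij}$ is the midpoint of that side.

The three normals of a triangle, weighted by the lengths of the sides, add up to zero. So we may subtract $\nu_k$ from each midpoint in \eqref{coeff}. The last two terms then vanish, while the first one becomes base times height, i.e. $2\,A_{ijk}$.
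\end{proof}

\section{A criterion for weighted inequalities}\label{sec:4}

From now on we set
\[
q(t):=\frac2t,\qquad\text{so that}\qquad q'=-\frac{q^2}{2}.
\]

\begin{definition}\label{def:cal}
Let $r>0$ and let $V$ be continuous on $(0,r]$. A \emph{calibration} for $V$ consists of four functions $a,b,c,h\in C^1((0,r])$ with the following properties at each point of $(0,r]$:
\begin{itemize}
\item[(C1)] the quadratic form
\[
\mathcal R(v,w):=(-a'-b^2-V)\,v^2+2\,(b'-a+b\,c)\,v\,w+(2\,b-c'-c^2)\,w^2
\]
is nonnegative;
\item[(C2)] $a\ge0$, $h\ge0$ and $c\ge q$;
\item[(C3)] $(a-h')\,c\ge(b+h)^2$ \ and \ $a\,(c+q)-q\,h'\ge(b+h)^2$.
\end{itemize}
\end{definition}

Condition (C1) is the usual Riccati inequality for a beam. Condition (C3) takes care of all the possible angles between two facets, through the following observation.

\begin{lemma}\label{lm:angles}
If {\rm (C2)} and {\rm (C3)} hold, then for every $0<\sigma\le1$ and $v,w\in\mathbb{R}$ we have
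\[
a\,v^2-2\,b\,v\,w+\Big(c-q+\frac q\sigma\Big)\,w^2\ge\sigma\,h'\,v^2+2\,h\,v\,w .
\]
\end{lemma}

\begin{proof}
The coefficient of $w^2$ is positive, so it suffices to check that
\[
(a-\sigma\,h')\,\Big(c-q+\frac q\sigma\Big)\ge(b+h)^2 .
\]
Since $a\,q\ge0$ and $1/\sigma\ge2-\sigma$, the left-hand side is at least
\[
a\,(c-q)+a\,q\,(2-\sigma)-\sigma\,h'\,(c-q)-q\,h' .
\]
This is an affine function of $\sigma$. Its values at $\sigma=1$ and $\sigma=0$ are the two left-hand sides in (C3).
\end{proof}

The next theorem is the core of the paper. We denote by $\Pi_i$ the orthogonal projection on $\nu_i^\perp$.

\begin{theorem}\label{thm:criterion}
Suppose that $V$ admits a calibration on $(0,r]$. Let $\{\ell_i\}$ be a generic family with $d\le r$ on $\mathbb{R}^N$. Then for every $u\in C^\infty_0(\{d>0\})$ we have
\begin{equation}\label{criterion}
\int_{\mathbb{R}^N}|\Delta u|^2\,dx\ge\int_{\{d>0\}}V(d)\,u^2\,dx+\sum_i\int_{F_i}|\Pi_i\,D^2u\,\Pi_i|^2\,dx .
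\end{equation}
\end{theorem}

\begin{proof}
The functions $a,b,c,h,q,V$ and their derivatives are always evaluated at $d(x)$. On the support of $u$, the values of $d$ lie in a compact subset of $(0,r]$. Hence all the products below are well defined, once extended by zero.
\vskip.2cm\noindent
{\bf 1. Estimate in the cells.} On $\overline{F_i}$ we define
\[
g_i:=a\,u^2-2\,b\,u\,\partial_{\nu_i}u+c\,(\partial_{\nu_i}u)^2+q\,|\Pi_i\nabla u|^2 .
\]
Write $w=\partial_{\nu_i}u$, $\dot w=\partial_{\nu_i}w$, $p=\Pi_i\nabla u$ and $\dot p=\partial_{\nu_i}p$. In $F_i$ we have $\partial_{\nu_i}d=1$, and a direct computation gives
\begin{align*}
\partial_{\nu_i}\big(a\,u^2-2\,b\,u\,w+c\,w^2\big)&=\dot w^2-V\,u^2-(\dot w-c\,w+b\,u)^2-\mathcal R(u,w),\\
\partial_{\nu_i}\big(q\,|p|^2\big)&=2\,|\dot p|^2-2\,\Big|\dot p-\frac q2\,p\Big|^2 .
\end{align*}
By the symmetry of the Hessian,
\[
|D^2u|^2=\dot w^2+2\,|\dot p|^2+|\Pi_i\,D^2u\,\Pi_i|^2 .
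\]
Thus (C1) implies
\begin{equation}\label{cells}
|D^2u|^2-V\,u^2-|\Pi_i\,D^2u\,\Pi_i|^2\ge\partial_{\nu_i}g_i,\qquad\text{in}\ F_i .
\end{equation}
\vskip.2cm\noindent
{\bf 2. Estimate on the ridges.} We claim that
\begin{equation}\label{ridges}
\frac{g_i+g_j}{2}\ge\partial_{\mu_{ij}}\big(h(d)\,u^2\big),\qquad\text{on}\ F_{ij}.
\end{equation}
Set $\sigma=|\mu_{ij}|^2$ and $m=\partial_{\mu_{ij}}u$, so that $m$ is the mean of $\partial_{\nu_i}u$ and $\partial_{\nu_j}u$. Since $|\Pi_i\nabla u|^2=|\nabla u|^2-(\partial_{\nu_i}u)^2$ and $c\ge q$, we have
\[
\begin{split}
\frac{g_i+g_j}{2}&=a\,u^2-2\,b\,u\,m+(c-q)\,\frac{(\partial_{\nu_i}u)^2+(\partial_{\nu_j}u)^2}{2}+q\,|\nabla u|^2\\
&\ge a\,u^2-2\,b\,u\,m+(c-q)\,m^2+q\,|\nabla u|^2 .
\end{split}
\]
If $\sigma=0$, then $m=0$ and \eqref{ridges} follows from $a\ge0$. If $\sigma>0$, then $|\nabla u|^2\ge m^2/\sigma$, and Lemma \ref{lm:angles} yields
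\[
\frac{g_i+g_j}{2}\ge\sigma\,h'\,u^2+2\,h\,u\,m .
\]
On the ridge we have $d=\ell_i$, so $\partial_{\mu_{ij}}d=\sigma$ by \eqref{mu}. The last inequality is therefore \eqref{ridges}.
\vskip.2cm\noindent
{\bf 3. Conclusion.} We integrate \eqref{cells} and sum over $i$. By \eqref{hess}, the difference between the two sides of \eqref{criterion} is at least $\sum_i\int_{F_i}\partial_{\nu_i}g_i\,dx$. By Lemma \ref{lm:first}, \eqref{ridges} and Lemma \ref{lm:second},
\[
\begin{split}
\sum_i\int_{F_i}\partial_{\nu_i}g_i\,dx&\ge\sum_{i<j}|\nu_i-\nu_j|\int_{F_{ij}}\partial_{\mu_{ij}}\big(h(d)\,u^2\big)\,d\mathcal H^{N-1}\\
&=2\sum_{i<j<k}A_{ijk}\int_{F_{ijk}}h(d)\,u^2\,d\mathcal H^{N-2}.
\end{split}
\]
This is nonnegative, because $h\ge0$.
\end{proof}

\section{Two explicit calibrations}\label{sec:5}

It is convenient to use the dimensionless quantities
\[
\mathsf a=t^3\,a,\qquad\mathsf b=t^2\,b,\qquad\mathsf c=t\,c,\qquad\mathsf h=t^2\,h,\qquad\mathsf k=-t^3\,h'=2\,\mathsf h-t\,\frac{d\mathsf h}{dt}.
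\]
Condition (C2) then reads $\mathsf a\ge0$, $\mathsf h\ge0$, $\mathsf c\ge2$. Condition (C3) says that the two quantities
\[
\mathcal E_1:=(\mathsf a+\mathsf k)\,\mathsf c-(\mathsf b+\mathsf h)^2,\qquad
\mathcal E_2:=\mathsf a\,(\mathsf c+2)+2\,\mathsf k-(\mathsf b+\mathsf h)^2
\]
are nonnegative. In this section and in the appendix, all decimals are exact.

\subsection{The vibrating plate}

\begin{proposition}\label{prop:one}
The function $V\equiv1$ admits a calibration on $(0,\kappa]$.
\end{proposition}

\begin{proof}
Let $D(t)=1-\cos t\,\cosh t$. Then
\[
D'''=2\,(\cos t\,\sinh t+\sin t\,\cosh t),\qquad D''''=4\,(1-D),
\]
and $\kappa$ is the first positive zero of $D'''$. We also have
\begin{equation}\label{first}
2\,D'\,D'''-(D'')^2=4\,D\,(2-D),
\end{equation}
since both sides vanish at $0$ and have the same derivative. By Lemma \ref{lm:series}, $D>0$ on $(0,\kappa]$ and the variable $y:=t^4/31$ satisfies $0<y<1.01$ there. We choose
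\[
a=\frac{D'''}{2\,D},\qquad b=\frac{D''}{2\,D},\qquad c=\frac{D'}{D},\qquad\mathsf h=2-1.2\,y-0.75\,y^2 .
\]
The first three functions are the classical dynamic stiffness coefficients of a beam of length $t$.

Differentiation gives $c'=2\,b-c^2$ and $b'=a-b\,c$. By \eqref{first} we have $a\,c=b^2+(2-D)/D$, whence
\[
a'=\frac{2\,(1-D)}{D}-a\,c=-1-b^2 .
\]
Thus $\mathcal R\equiv0$ and (C1) holds.

Lemma \ref{lm:series} gives
\[
\mathsf a\ge\max\{0,\,12\,(1-y)\},\qquad0\le\mathsf b\le6-1.6\,y,\qquad\mathsf c\ge4-\frac y3 .
\]
Moreover, $\mathsf h$ is decreasing in $y$ and is positive at $y=1.01$. This proves (C2).

Since $t\,dy/dt=4\,y$, we have $\mathsf k=4+2.4\,y+4.5\,y^2$. Also,
\[
(\mathsf b+\mathsf h)^2\le(8-2.8\,y-0.75\,y^2)^2=64-44.8\,y-4.16\,y^2+4.2\,y^3+0.5625\,y^4 .
\]
Consequently, for $0<y<1.01$ we obtain
\[
\begin{split}
\mathcal E_1&\ge(16-9.6\,y+4.5\,y^2)\,\Big(4-\frac y3\Big)-(\mathsf b+\mathsf h)^2\\
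&\ge\frac{16}{15}\,y+y^2\,\big(25.36-5.7\,y-0.5625\,y^2\big)>0,
\end{split}
\]
and
\[
\begin{split}
\mathcal E_2&\ge12\,(1-y)\,\Big(6-\frac y3\Big)+8+4.8\,y+9\,y^2-(\mathsf b+\mathsf h)^2\\
&\ge16-26.4\,y+y^2\,\big(17.16-4.2\,y-0.5625\,y^2\big)\\
&\ge16-26.4\,y+12\,y^2=12\,(y-1.1)^2+1.48>0 .
\end{split}
\]
This proves (C3).
\end{proof}

\subsection{The loaded plate}

\begin{proposition}\label{prop:two}
Let $\phi(t)=t^2\,(2-t)^2$. The function $V=24/\phi$ admits a calibration on $(0,1]$.
\end{proposition}

\begin{proof}
Observe that $\phi''''=V\,\phi$. Given a function $c$, we define $b$ and $a$ by
\begin{equation}\label{ab}
b\,\phi=c\,\phi'-\phi'',\qquad a\,\phi=b\,\phi'-\phi''' .
\end{equation}
Differentiating these two relations, and then using them again, we find
\begin{align*}
(b'-a+b\,c)\,\phi+(2\,b-c'-c^2)\,\phi'&=c\,(\phi''+b\,\phi-c\,\phi')=0,\\
(-a'-b^2-V)\,\phi+(b'-a+b\,c)\,\phi'&=-b\,(\phi''+b\,\phi-c\,\phi')=0 .
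\end{align*}
So $(\phi,\phi')$ lies in the kernel of the matrix of $\mathcal R$, and therefore
\[
\mathcal R(v,w)=(2\,b-c'-c^2)\,\Big(w-\frac{\phi'}{\phi}\,v\Big)^2 .
\]

We now use the variable $z=t/(2-t)\in(0,1]$, for which $t\,dz/dt=z\,(1+z)$ and
\[
\frac{t\,\phi'}{\phi}=2-2\,z,\qquad\frac{t^2\,\phi''}{\phi}=2-8\,z+2\,z^2,\qquad\frac{t^3\,\phi'''}{\phi}=-12\,z\,(1-z).
\]
We choose
\[
\mathsf c=4-\frac z2,\qquad\mathsf h=2\,(1-z^2).
\]
From \eqref{ab} and the definition of $\mathsf k$ we get
\[
\mathsf b=6-z-z^2,\qquad\mathsf a=2\,(1-z^2)\,(6-z),\qquad\mathsf k=4+4\,z^3 .
\]
Condition (C2) is evident. Conditions (C1) and (C3) follow from the identities
\begin{align*}
t^2\,(2\,b-c'-c^2)&=2\,z-\frac74\,z^2,\\
\mathcal E_1&=12\,z^3\,(2-z),\\
\mathcal E_2&=(1-z)\,(16+14\,z-10\,z^2+10\,z^3),
\end{align*}
whose right-hand sides are nonnegative for $0\le z\le1$.
\end{proof}

\section{Proof of the main results}\label{sec:6}

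Here we prove the inequalities. Their optimality is shown in Section \ref{sec:7}.

\subsection{Proof of Theorem \ref{thm:HP}}
By scaling, we may assume that $r_\Omega=\kappa$. Given $u\in C^\infty_0(\Omega)\setminus\{0\}$, we apply Lemma \ref{lm:inner} to its support. Theorem \ref{thm:criterion} and Proposition \ref{prop:one} give
\[
\int_\Omega|\Delta u|^2\,dx\ge\int_\Omega u^2\,dx .
\]
Hence $\Lambda(\Omega)\ge1$, which is \eqref{HP}.

Suppose now that $\Omega$ is bounded and that $\Lambda(\Omega)=1$. By compactness, the infimum is attained by some $u\in W^{2,2}_0(\Omega)\setminus\{0\}$. This function solves $\Delta^2u=u$, so it is real analytic in $\Omega$.

We use the family given by Lemma \ref{lm:outer}. By density, inequality \eqref{criterion} with $V\equiv1$ holds for $u$. It forces $\Pi_1\,D^2u\,\Pi_1=0$ on the nonempty open set $F_1\cap\Omega$. Fix a unit vector $e$ orthogonal to $\nu_1$. By analyticity, $\partial_e^2u=0$ in the whole of $\Omega$. The extension of $u$ by zero thus belongs to $W^{2,2}(\mathbb{R}^N)$ and satisfies $\partial_e^2u=0$ almost everywhere. Taking the Fourier transform we get $u=0$, a contradiction. \qed

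\subsection{Proof of Theorem \ref{thm:Makai}}
We may assume that $r_\Omega=1$. Let $\phi(t)=t^2\,(2-t)^2$, which is increasing on $[0,1]$. Given $u\in C^\infty_0(\Omega)\setminus\{0\}$, we apply Lemma \ref{lm:inner} to its support, where we then have $0<d\le d_\Omega\le1$. By Theorem \ref{thm:criterion} and Proposition \ref{prop:two},
\[
\int_\Omega|\Delta u|^2\,dx\ge24\int_{\{d>0\}}\frac{u^2}{\phi(d)}\,dx\ge24\int_\Omega\frac{u^2}{\phi(d_\Omega)}\,dx .
\]
This is \eqref{hardy}. If $\Omega$ is bounded, the Cauchy-Schwarz inequality now gives
\[
\mathcal T(\Omega)\le\frac1{24}\int_\Omega\phi(d_\Omega)\,dx .
\]

The sets $\Omega_t=\{x\in\Omega:d_\Omega(x)>t\}$ are convex, and $\Omega_s$ is compactly contained in $\Omega_t$ for $0\le t<s<1$. Their perimeter $P(\Omega_t)$ is therefore strictly decreasing. By the Coarea Formula,
\[
|\Omega_t|=\int_t^1P(\Omega_s)\,ds,
\]
so $t\mapsto|\Omega_t|$ is strictly convex and $|\Omega_t|<(1-t)\,|\Omega|$ for $0<t<1$. It follows that
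\[
\int_\Omega\phi(d_\Omega)\,dx=\int_0^1\phi'(t)\,|\Omega_t|\,dt<|\Omega|\int_0^1\phi'(t)\,(1-t)\,dt=|\Omega|\int_0^1\phi\,dt=\frac8{15}\,|\Omega| .
\]
We conclude that $\mathcal T(\Omega)<|\Omega|/45$. \qed

\section{Optimality}\label{sec:7}

For $L>1$ we consider the box $\Omega^L=(-L,L)^{N-1}\times(-1,1)$, which has inradius $1$. Take nonzero functions $\chi\in C^\infty_0((-1,1)^{N-1})$ and $\psi\in W^{2,2}_0((-1,1))$, and set
\[
u_L(x',x_N)=\chi\Big(\frac{x'}{L}\Big)\,\psi(x_N).
\]
Then $u_L\in W^{2,2}_0(\Omega^L)$ and
\begin{equation}\label{product}
\lim_{L\to\infty}\frac{1}{L^{N-1}}\int_{\Omega^L}|\Delta u_L|^2\,dx=\|\chi\|_{L^2}^2\,\|\psi''\|_{L^2}^2 .
\end{equation}

\subsection{The constant $\kappa^4$}
We choose
\[
\psi(s)=\cosh\kappa\,\cos(\kappa\,s)-\cos\kappa\,\cosh(\kappa\,s).
\]
We have $\psi(\pm1)=0$, and $\psi'(\pm1)=0$ by \eqref{kappa}. Since $\psi''''=\kappa^4\,\psi$, we get $\|\psi''\|_{L^2}^2=\kappa^4\,\|\psi\|_{L^2}^2$. By \eqref{product} and \eqref{HP},
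\[
\lim_{L\to\infty}\Lambda(\Omega^L)=\kappa^4 .
\]
Thus \eqref{HP} cannot be improved for bounded sets. The slab $\mathbb{R}^{N-1}\times(-1,1)$ contains every $\Omega^L$ and has inradius $1$, so it gives equality in \eqref{HP}.

\subsection{The constants $1/45$ and $24$}
We now choose $\psi(s)=(1-s^2)^2$, for which
\[
\|\psi\|_{L^1}=\frac{16}{15},\qquad\|\psi''\|_{L^2}^2=24\cdot\frac{16}{15}.
\]
By \eqref{product},
\[
\liminf_{L\to\infty}\frac{\mathcal T(\Omega^L)}{|\Omega^L|}\ge\frac{\|\chi\|_{L^1}^2}{2^{N-1}\,\|\chi\|_{L^2}^2}\cdot\frac1{45}.
\]
The first factor tends to $1$ as $\chi$ tends to the constant $1$ in $L^2$. Hence $1/45$ is optimal in \eqref{makai}. A constant larger than $24$ in \eqref{hardy} would give a constant smaller than $1/45$ in \eqref{makai}, by the argument of Section \ref{sec:6}. So $24$ is optimal as well.

\appendix

\section{Three elementary estimates}

\begin{lemma}\label{lm:series}
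Let $D(t)=1-\cos t\,\cosh t$. The first positive zero $\kappa$ of $D'''$ satisfies $\kappa^4<31.31$. For $0<t\le\kappa$ and $y=t^4/31$, we have $D(t)>0$ and
\[
\frac{t^3\,D'''}{2\,D}\ge\max\{0,\,12\,(1-y)\},\qquad0\le\frac{t^2\,D''}{2\,D}\le6-\frac85\,y,\qquad\frac{t\,D'}{D}\ge4-\frac y3 .
\]
\end{lemma}

\begin{proof}
Set $x=t^4$. From the expansion $\cos t\,\cosh t=\sum_{n\ge0}(-4\,x)^n/(4n)!$ we obtain, for $j=0,1,2,3$,
\[
D^{(j)}(t)=\frac{4\,t^{4-j}}{(4-j)!}\,S_j(x),\qquad\text{where}\quad S_j(x)=\sum_{n\ge0}\frac{(4-j)!}{(4n+4-j)!}\,(-4\,x)^n .
\]
The three quotients in the statement are $12\,S_3/S_0$, $6\,S_2/S_0$ and $4\,S_1/S_0$.

For $0\le x\le32$ these series are alternating, and the moduli of their terms decrease from $n=1$ on. Their partial sums thus give
\begin{gather*}
1-\frac{x}{420}\le S_0\le1-\frac{x}{420}+\frac{x^2}{1247400}\le1-\frac{x}{430},\\
S_1\ge1-\frac{x}{210},\qquad\qquad1-\frac{x}{90}\le S_2\le1-\frac{x}{90}+\frac{x^2}{113400},\\
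1-\frac{x}{30}+\frac{x^2}{23000}\le1-\frac{x}{30}+\frac{x^2}{22680}-\frac{x^3}{97297200}\le S_3\le1-\frac{x}{30}+\frac{x^2}{22680}.
\end{gather*}
The last upper bound is negative at $x=31.31$, while $S_3(0)=1$. Hence $\kappa^4<31.31$. For $0\le x\le\kappa^4$ we have $S_0>0$, $S_2>0$ and $S_3\ge0$.

For the first estimate it only remains to consider $x\le31$. In this range,
\[
S_3-\Big(1-\frac{x}{31}\Big)\,S_0\ge1-\frac{x}{30}+\frac{x^2}{23000}-\Big(1-\frac{x}{31}\Big)\Big(1-\frac{x}{430}\Big)\ge x\,\Big(\frac1{800}-\frac{x}{30000}\Big)\ge0 .
\]
For the second estimate, a comparison of the coefficients shows that
\[
\Big(1-\frac{4\,x}{465}\Big)\,S_0\ge\Big(1-\frac{4\,x}{465}\Big)\Big(1-\frac{x}{420}\Big)\ge1-\frac{x}{90}+\frac{x^2}{113400}\ge S_2 .
\]
For the third one, we use that
\[
\frac1{372}+\frac1{430}-\frac1{210}>\frac{32}{372\cdot430},
\]
which gives
\[
\Big(1-\frac{x}{372}\Big)\,S_0\le\Big(1-\frac{x}{372}\Big)\Big(1-\frac{x}{430}\Big)\le1-\frac{x}{210}\le S_1 .
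\]
Since $x=31\,y$, these are the claimed inequalities.
\end{proof}

\end{document}
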